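\documentclass{article}

\usepackage{amsmath,amssymb,amsthm,amscd}
\usepackage{hyperref}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\SSS}{\mathbb{S}}
\newcommand{\tC}{\mathrm{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\Inj}{Inj}
\DeclareMathOperator{\Ult}{Ult}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{define}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title{Matrix algebras, ultrametrics, and the subquotients of the rank
filtration}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Arone, Barnea and Schlank filtered the mapping spectra between matrix
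algebras by rank. Their main theorem expresses the subquotients, and the
composition maps between them, through complexes of direct-sum
decompositions. We give a short and elementary proof of this theorem.

The equivalence is a single explicit map. It records the barycenter of a
finite configuration of points and the scales at which the points merge into
clusters, and it commutes strictly with composition. A stable inverse is
supplied by the Fr\'echet--Kuratowski embedding of a finite metric space.
\end{abstract}

\tableofcontents

\section{Introduction}

Arone, Barnea and Schlank showed in~\cite{ABS1} that noncommutative
CW-spectra are spectral presheaves on a category $\cM$ with one object for
each matrix algebra $M_k$. The mapping spectrum $\SSS^{k,l}$ of $\cM$ is
obtained by evaluating on spheres the functor
\[
G_{k,l}(X)=\{\text{$*$-homomorphisms } \tC_0(X,M_l)\to M_k\}.
\]
In the sequel~\cite{ABS2} they filtered $\SSS^{k,l}$ by the rank of a
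homomorphism. Ranks multiply under composition, so the subquotients
$\SSS^{k,l}_m$ come with pairings
$\SSS^{j,k}_n\wedge\SSS^{k,l}_m\to\SSS^{j,l}_{nm}$. The main theorem
of~\cite{ABS2} determines the subquotients and the pairings, and it underlies
the description of rational noncommutative spectra given there. The purpose
of this paper is to give a direct proof of that theorem.

To state it, let $\cL_m^\diamond$ be the unreduced suspension of the complex
of proper orthogonal decompositions of $\CC^m$, introduced in~\cite{Ar} and
recalled in Definition~\ref{def: L}. Write $\Inj$ for the space of linear
isometric embeddings, and put
\[
L^{k,l}_m=\Inj(\CC^m\otimes\CC^l,\CC^k)_+\wedge_{U(m)}\cL_m^\diamond .
\]
Tensoring decompositions gives a map
$\cL_n^\diamond\wedge\cL_m^\diamond\to\cL_{nm}^\diamond$. Embeddings
$\psi\colon\CC^n\otimes\CC^k\to\CC^j$ and
$\phi\colon\CC^m\otimes\CC^l\to\CC^k$ compose to $\psi(1\otimes\phi)$.
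Together these operations define a map
\[
\mu\colon L^{j,k}_n\wedge L^{k,l}_m\to L^{j,l}_{nm}.
\]
Here is the result, which we prove as Theorem~\ref{thm: main}.

\begin{thm}[{\cite[Theorem 1.3]{ABS2}}]\label{thm: intro}
For all $k,l,m\ge1$ there are equivalences
$\SSS^{k,l}_m\simeq\Sigma^\infty L^{k,l}_m$, and they carry the composition
pairings to the maps $\Sigma^\infty\mu$.
\end{thm}

The proof in~\cite{ABS2} shows that $G_{k,l}$ is Kan extended from a Reedy
cofibrant $\Gamma$-space and rewrites each subquotient as a homotopy coend
over finite sets and surjections. It then passes to ordered decompositions by
a Grothendieck construction, and to unordered ones by a topological version
of Quillen's Theorem~A.

The limiting case $k=\infty$, $l=1$ describes the rank filtration of $ku$.
Without the products it is due to Arone and Lesh~\cite{AL}, and it has
several other proofs. Hausmann and Ostermayr~\cite{HO} reduce it to a space
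of normalized labeled configurations, which they join to $\cL_m$ by a zig-zag
through a homotopy colimit. Gritschacher~\cite{Gr} describes the subquotients
and their pairings by varieties of commuting matrices. He reaches $\cL_m$
through a connectivity estimate and the uniqueness of universal spaces for
collections of subgroups. Arone, Belmont and Lesh~\cite{ABL} have recently
proved a simplicial refinement using monadic bar constructions. The papers
\cite{HO} and~\cite{Gr} are the closest to this one, and we follow them in
working directly with configurations in spheres and in splitting off the
barycenter.

Our proof replaces these comparisons with a formula. A homomorphism of rank
$m$ in $G_{k,l}(S^p)$ is given by an embedding $\phi$ and points
$x_1,\dots,x_m\in\RR^p$. A point of $L^{k,l}_m$ other than the basepoint is
given by an embedding $\phi$ and an ultrametric $d$ on $\{1,\dots,m\}$. Let
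$d_x(a,b)$ be the least $r$ such that one can walk from $x_a$ to $x_b$ within
the configuration in steps of length at most $r$, and let $\bar x$ be the
barycenter. The equivalence is
\[
(\phi,x)\longmapsto(\phi,d_x)\wedge\bar x\ \in\ L^{k,l}_m\wedge S^p .
\]
If lengths are measured in the maximum norm, this map is strictly
multiplicative. To invert it, we realize an ultrametric isometrically as a
configuration of Hermitian $k\times k$ matrices, at the cost of $k^2$
suspensions. A homotopy made of two straight segments finishes the proof. No
$\Gamma$-spaces, homotopy coends, connectivity estimates or equivariant
homotopy theory are needed, and we take only definitions from~\cite{ABS2}.

The ingredients are classical. The description of homomorphisms by labeled
configurations goes back to Segal~\cite{Se}, and a version of
Lemma~\ref{lem: normal form} is also the starting point of~\cite{ABS2}. The
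passage from $x$ to $d_x$ is single-linkage clustering~\cite{JS,CM}.
Lemma~\ref{lem: ultrametrics} is the unitary analogue of the description of
the partition complex by trees or ultrametrics~\cite{Ro,AK}. The isometric
embedding is that of Fr\'echet and Kuratowski~\cite{Ku}, and the homotopy is
the familiar one that contracts a space of embeddings into $\RR^\infty$. What
is new, to our knowledge, is their use to produce the equivalence, its
multiplicativity and its inverse.

\subsubsection*{Outline of the sections}
In Section~\ref{sec: G} we put coordinates on the subquotients
$\SSS^{k,l}_m$, and in Section~\ref{sec: L} we do the same for $L^{k,l}_m$.
In Section~\ref{sec: delta} we define the clustering map and check that it
respects composition. In Section~\ref{sec: main} we invert it and deduce the
theorem.

\subsubsection*{Conventions}
The letters $V,W$ denote finite-dimensional real normed spaces. Direct sums
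carry the maximum norm, and in particular so does $\RR^p$. For a locally
compact Hausdorff space $T$ we write $T^+$ for its one-point
compactification, based at $\infty$, and we put $S^V=V^+$. Then
$(T\times T')^+=T^+\wedge T'^+$, and proper maps and proper homotopies extend
to pointed ones. If a composite $\beta\alpha$ of maps between such spaces is
proper, then so is $\alpha$.

Spectra are symmetric spectra of topological spaces. In~\cite{ABS2} spectra
are modeled by continuous functors on pointed finite CW-complexes.
Restriction of such a functor to spheres is lax symmetric monoidal, preserves
stable equivalences, and induces a monoidal equivalence of stable homotopy
categories~\cite{MMSS}, so nothing is lost in this translation. A map that is
bijective on the groups $\operatorname{colim}_p\pi_{i+p}(Y_p)$ is a stable
equivalence~\cite{MMSS}.

\section{The functors $G_{k,l}$ and their rank filtration}\label{sec: G}

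In this section we recall the filtration and describe its subquotients on
spheres.

Let $X$ be a pointed finite CW-complex, and let $\tC_0(X,M_l)$ be the algebra
of continuous functions $X\to M_l$ that vanish at the basepoint. The space
$G_{k,l}(X)$ has the topology of pointwise convergence and is based at zero.
The composite of $f\in G_{j,k}(X)$ and $f'\in G_{k,l}(Y)$ is the element of
$G_{j,l}(X\wedge Y)$ given by
\[
(f\odot f')(\xi)=f\bigl(x\mapsto f'(\xi(x\wedge-))\bigr).
\]

\begin{define}
For $f\in G_{k,l}(X)$ let $E_f\subseteq\CC^k$ be the span of the images of
the matrices $f(\xi)$. The \emph{rank} of $f$ is $\dim(E_f)/l$. Homomorphisms
of rank at most $m$ form a subfunctor $G_{k,l,m}$, whose values on spheres
form a spectrum $\SSS^{k,l,m}$. The \emph{subquotient} $\SSS^{k,l}_m$ is the
homotopy cofiber of $\SSS^{k,l,m-1}\to\SSS^{k,l,m}$.
\end{define}

Put $I=\Inj(\CC^m\otimes\CC^l,\CC^k)$. An element $\phi\in I$ is a list of
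isometries $\phi_1,\dots,\phi_m\colon\CC^l\to\CC^k$ with orthogonal images.
For $g\in U(m)$ we abbreviate $\phi(g\otimes1)$ to $\phi g$. Given
$\phi\in I$ and $x\in X^m$, define $[\phi,x]\in G_{k,l}(X)$ by
\[
[\phi,x](\xi)=\sum_{a=1}^m\phi_a\,\xi(x_a)\,\phi_a^* .
\]
Its rank is the number of indices $a$ for which $x_a$ is not the basepoint.

We say that $g\in U(m)$ \emph{matches} an $m$-tuple $x$ with an $m$-tuple
$x'$ if
\[
x_a=x'_{a'}\quad\text{whenever }g_{aa'}\ne0 .
\]
In that case $x'$ is a permutation of $x$, since some term in the expansion
of $\det g$ is non-zero.

\begin{lem}\label{lem: normal form}
Ranks are integers, and for $lm\le k$ the following hold.
\begin{enumerate}
\item The space $G_{k,l,m}(X)$ is compact Hausdorff, and
$(\phi,x)\mapsto[\phi,x]$ is a quotient map
$I\times X^m\to G_{k,l,m}(X)$.
\item Two homomorphisms $[\phi,x]$ and $[\phi',x']$ of rank $m$ are equal if
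and only if $\phi'=\phi g$ for some $g\in U(m)$ that matches $x$ with $x'$.
\end{enumerate}
\end{lem}

\begin{proof}
A homomorphism $f$ is zero on $E_f^\perp$. On $E_f$ it is a non-degenerate
representation of an ideal in $\tC(X)\otimes M_l$, so it extends to a unital
representation of that algebra. Split $E_f$ into joint eigenspaces of
$\tC(X)$. Each belongs to a point of $X$ and is a unital $M_l$-module, hence
an orthogonal sum of copies of $\CC^l$. Thus $f$ is an orthogonal sum of
point evaluations, and their number is the rank. If there are fewer than $m$,
we can add evaluations at the basepoint, because $lm\le k$. So the map in~(1)
is a continuous surjection from a compact space to a Hausdorff space, which
proves~(1).

If $f=[\phi,x]$ has rank $m$, then $E_f$ is the image of $\phi$. So equality
in~(2) means that $\phi'=\phi u$ for a unitary $u$ whose $l\times l$ blocks
satisfy $\xi(x_a)u_{aa'}=u_{aa'}\xi(x'_{a'})$ for all $\xi$. The values of
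$\xi$ at distinct points other than the basepoint can be chosen freely. Hence
the condition says that each $u_{aa'}$ is a scalar, and is zero unless
$x_a=x'_{a'}$.
\end{proof}

If $lm>k$, then $I$ is empty and $G_{k,l,m}=G_{k,l,m-1}$, so both sides of
Theorem~\ref{thm: intro} are trivial. From now on we assume that $m\ge1$ and
$lm\le k$.

\begin{lem}\label{lem: cofibration}
The inclusion $G_{k,l,m-1}(S^V)\subseteq G_{k,l,m}(S^V)$ is a closed
cofibration.
\end{lem}

\begin{proof}
The continuous function $u[\phi,x]=1/\max(1,\|x_1\|,\dots,\|x_m\|)$ vanishes
exactly on the subspace. For $s\in[0,1]$ let $\theta_s\colon S^V\to S^V$ send
$v\in V$ to $v/(1-s\|v\|)$ if $s\|v\|<1$, and all other points to $\infty$.
This is a pointed homotopy with $\theta_0=\id$. The homotopy
$h_t(f)=(\theta_{tu(f)})_*f$ starts at the identity and is stationary on the
subspace. If $0<u(f)<1$, then $h_1$ sends a longest $x_a$ to $\infty$, and so
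lowers the rank. Thus $(u,h)$ exhibits an NDR-pair~\cite[Chapter 6]{May}.
\end{proof}

Let $Z(V)=Z^{k,l}_m(V)$ be the open subspace of $G_{k,l,m}(S^V)$ where the
rank is exactly $m$. By Lemma~\ref{lem: normal form} it is a quotient of
$I\times V^m$, and
\[
G_{k,l,m}(S^V)/G_{k,l,m-1}(S^V)=Z(V)^+ .
\]
By Lemma~\ref{lem: cofibration} we may take $\SSS^{k,l}_m$ to be the spectrum
with $p$-th space $Z(\RR^p)^+$. Its structure maps and composition pairings
are read off from the definitions. Away from the basepoints they are
\begin{align}
\sigma\colon Z(V)\times W&\to Z(V\oplus W),&
([\phi,x],w)&\mapsto[\phi,(x_a,w)_a],\label{eq: sigma}\\
\odot\colon Z^{j,k}_n(V)\times Z^{k,l}_m(W)&\to Z^{j,l}_{nm}(V\oplus W),&
([\psi,x],[\phi,y])&\mapsto[\psi(1\otimes\phi),x\times y],\label{eq: odot}
\end{align}
where $x\times y$ is the family of all $nm$ pairs $(x_a,y_b)$.

\section{Direct-sum decompositions and ultrametrics}\label{sec: L}

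In this section we give a parallel description of $L^{k,l}_m$, with
ultrametrics in place of configurations.

\begin{define}\label{def: L}
A \emph{decomposition} of $\CC^m$ is a set $\lambda$ of non-zero, mutually
orthogonal subspaces, called blocks, that span $\CC^m$. We identify a block
with the orthogonal projection onto it. Decompositions form a poset
$\widehat\cD_m$, where $\lambda\le\lambda'$ if $\lambda$ refines $\lambda'$.
It is topologized as a finite disjoint union of $U(m)$-orbits. The
decompositions with at least two blocks are called \emph{proper}, and $\cL_m$
is the realization of the subposet that they form. Thus $|\widehat\cD_m|$ is
the cone on $\cL_m$, and
\[
\cL_m^\diamond=|\widehat\cD_m|/\cL_m .
\]
In particular $\cL_1^\diamond=S^0$. The product
$\cL_n^\diamond\wedge\cL_m^\diamond\to\cL_{nm}^\diamond$ is induced by the
map of posets
$(\lambda,\lambda')\mapsto\lambda\otimes\lambda'
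=\{P\otimes P'\mid P\in\lambda,\ P'\in\lambda'\}$.
\end{define}

An \emph{ultrametric} on a finite set is a symmetric function $d\ge0$ with
$d(a,a)=0$ and $d(a,c)\le\max(d(a,b),d(b,c))$. Equivalently, $d\ge0$ and
``$d\le r$'' is an equivalence relation for each $r\ge0$. We allow distinct
points to be at distance zero, and call $d$ \emph{strict} if this does not
happen. Two ultrametrics $d,d'$ give an ultrametric $d\vee d'$ on the product
set, by taking the maximum of the distances in the two coordinates.

\begin{define}
Let $\cU_m\subseteq M_m\otimes M_m$ be the space of operators
\[
D(\lambda,d)=\sum_{P,Q\in\lambda}d(P,Q)\,P\otimes Q,
\]
where $\lambda$ is a decomposition and $d$ is an ultrametric on the set
$\lambda$. An element $g\in U(m)$ acts on $\cU_m$ by conjugation with
$g\otimes g$.
\end{define}

Merging blocks at distance zero does not change the operator, so each
$D\in\cU_m$ has a presentation with $d$ strict. This presentation is unique.
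Indeed, for non-zero vectors $v,w$ we then have $D(v\otimes w)=0$ exactly
when $v$ and $w$ lie in one block. So $D$ determines $\lambda$, and hence
$d$. Note that the operator norm of $D$ is the largest value of $d$.

\begin{lem}\label{lem: ultrametrics}
There are $U(m)$-equivariant homeomorphisms $\cL_m^\diamond\cong\cU_m^+$,
under which the product of $D(\lambda,d)$ and $D(\lambda',d')$ is
$D(\lambda\otimes\lambda',d\vee d')$.
\end{lem}

\begin{proof}
A point of $|\widehat\cD_m|$ is uniquely a convex combination
$\sum t_i\lambda_i$ with $\lambda_0<\dots<\lambda_q$ and all $t_i>0$. Define
a continuous equivariant map by
\[
\Phi\Bigl(\sum_i t_i\lambda_i\Bigr)
=\sum_i t_i\Bigl(1-\sum_{P\in\lambda_i}P\otimes P\Bigr)=D(\lambda_0,d).
\]
Here $d(P,Q)$ is the sum of the $t_i$ for which $\lambda_i$ separates $P$
from $Q$. These indices $i$ form an initial segment. Hence for
$t_0+\dots+t_{i-1}\le r<t_0+\dots+t_i$ we have $d(P,Q)\le r$ if and only if
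$P$ and $Q$ lie in one block of $\lambda_i$. So $d$ is a strict ultrametric
bounded by $1$, and it determines the chain and the weights. Every strict
ultrametric bounded by $1$ occurs: the relations $d\le r$ for $0\le r<1$ give
the chain, and the weights are the lengths of the intervals on which these
relations are constant. Moreover, $d$ attains the value $1$ exactly when
$\lambda_q$ is proper.

Since $|\widehat\cD_m|$ is compact, $\Phi$ is a homeomorphism onto
$\{D\in\cU_m:\|D\|\le1\}$, and it takes $\cL_m$ onto $\{\|D\|=1\}$. Thus
$\cL_m^\diamond\cong\{\|D\|<1\}^+$. Finally, $D\mapsto D(1-D)^{-1}$ replaces
$d$ with $d/(1-d)$, and is an equivariant homeomorphism from $\{\|D\|<1\}$ to
$\cU_m$.

To multiply two points, write them with common weights as
$\sum t_i\lambda_i$ and $\sum t_i\lambda'_i$, allowing repetitions in the
chains. Their product is $\sum t_i(\lambda_i\otimes\lambda'_i)$. Now
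$\lambda_i\otimes\lambda'_i$ separates $P\otimes P'$ from $Q\otimes Q'$
exactly when $\lambda_i$ separates $P$ from $Q$ or $\lambda'_i$ separates
$P'$ from $Q'$. The union of two initial segments is the longer one, so the
product has the ultrametric $d\vee d'$. The increasing substitution
$d\mapsto d/(1-d)$ preserves maxima.
\end{proof}

It follows that $L^{k,l}_m=B^+$, where $B=I\times_{U(m)}\cU_m$. (Scaling $D$
shows that the basepoint has a cone neighborhood, so it is non-degenerate.)
Let $\Ult_m\subseteq\RR^{m\times m}$ be the closed set of ultrametrics on
$\{1,\dots,m\}$, and let $e_1,\dots,e_m\in M_m$ be the coordinate
projections. For $\phi\in I$ and $d\in\Ult_m$ let
$\langle\phi,d\rangle\in B$ be the class of
$(\phi,\sum_{a,b}d(a,b)\,e_a\otimes e_b)$.

The resulting map $I\times\Ult_m\to B$ is surjective, because every
decomposition can be refined to lines. It is proper, because $\|D\|=\max d$.
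Hence it is a quotient map. Comparing entries in the equation
$D(g\otimes g)=(g\otimes g)D'$, we see that
$\langle\phi,d\rangle=\langle\phi',d'\rangle$ if and only if $\phi'=\phi g$
for some $g\in U(m)$ such that
\[
d(a,b)=d'(a',b')\quad\text{whenever }g_{aa'}g_{bb'}\ne0 .
\]
We again say that such a $g$ \emph{matches} $d$ with $d'$. By
Lemma~\ref{lem: ultrametrics}, the product is given in these coordinates by
\begin{equation}\label{eq: mu}
\mu(\langle\psi,d\rangle,\langle\phi,d'\rangle)
=\langle\psi(1\otimes\phi),d\vee d'\rangle .
\end{equation}

Every map below is given by a continuous formula in $(\phi,x)$ or $(\phi,d)$
and some parameters from a locally compact Hausdorff space. Since the
coordinate maps are quotient maps, such a formula defines a continuous map as
soon as it respects matching.

\section{The clustering map}\label{sec: delta}

We can now write down the comparison between $Z(V)$ and $B\times V$.

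\begin{define}
Let $x\in V^m$, with barycenter $\bar x=\frac1m\sum_a x_a$. An
\emph{$r$-path} is a finite sequence of points of $\{x_1,\dots,x_m\}$ in
which consecutive terms are at distance at most $r$. Let $d_x(a,b)$ be the
least $r\ge0$ for which there is an $r$-path from $x_a$ to $x_b$.
\end{define}

\begin{lem}\label{lem: clustering}
The function $d_x$ depends continuously on $x$ and on the norm, and it has
the following properties.
\begin{enumerate}
\item\label{largest} It is the largest ultrametric $d$ such that
$d(a,b)\le\|x_a-x_b\|$ for all $a,b$.
\item\label{bound} $\|x_a-x_b\|\le(m-1)\,d_x(a,b)$.
\item\label{product} For $x\in V^n$ and $y\in W^m$ we have
$d_{x\times y}=d_x\vee d_y$.
\end{enumerate}
\end{lem}

\begin{proof}
It suffices to consider paths with at most $m-1$ steps. This
gives~\eqref{bound}, and it expresses $d_x(a,b)$ as a finite minimum of
finite maxima of distances, which gives continuity. Paths can be reversed and
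concatenated, so $d_x$ is an ultrametric, and one-step paths show that it
obeys the bound in~\eqref{largest}. If $d$ is another such ultrametric, the
ultrametric inequality along an $r$-path from $x_a$ to $x_b$ gives
$d(a,b)\le r$. This proves~\eqref{largest}.

For~\eqref{product}, recall that $V\oplus W$ has the maximum norm. An
$r$-path in $x\times y$ projects to $r$-paths in $x$ and in $y$. Conversely,
two such paths give an $r$-path in $x\times y$, by moving first in $V$ and
then in $W$.
\end{proof}

\begin{prop}\label{prop: delta}
The formula
\[
\delta_V\colon Z(V)\to B\times V,\qquad
\delta_V[\phi,x]=(\langle\phi,d_x\rangle,\bar x),
\]
defines a proper map. The maps $\delta_{\RR^p}^+$ form a map of symmetric
spectra $\delta\colon\SSS^{k,l}_m\to\Sigma^\infty L^{k,l}_m$, and the
following square commutes strictly.
\begin{equation}\label{eq: square}
\begin{CD}
\SSS^{j,k}_n\wedge\SSS^{k,l}_m @>{\odot}>> \SSS^{j,l}_{nm}\\
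@V{\delta\wedge\delta}VV @VV{\delta}V\\
\Sigma^\infty L^{j,k}_n\wedge\Sigma^\infty L^{k,l}_m
@>{\Sigma^\infty\mu}>> \Sigma^\infty L^{j,l}_{nm}
\end{CD}
\end{equation}
\end{prop}

\begin{proof}
Suppose that $g$ matches $x$ with $x'$. Then $x'$ is a permutation of $x$, so
the barycenters agree. The number $d_x(a,b)$ depends only on the points
$x_a,x_b$ and the set $\{x_1,\dots,x_m\}$, so $g$ matches $d_x$ with
$d_{x'}$. Thus $\delta_V$ is well defined and continuous. It is proper
because $I$ is compact and, by Lemma~\ref{lem: clustering}\eqref{bound},
bounds on $d_x$ and $\bar x$ give a bound on $x$.

Permutations of coordinates are linear isometries of $\RR^p$, so
$\delta_{\RR^p}$ is $\Sigma_p$-equivariant. The configuration $(x_a,w)_a$
in~\eqref{eq: sigma} has ultrametric $d_x$ and barycenter $(\bar x,w)$, so
$\delta$ commutes with the structure maps. The configuration $x\times y$
in~\eqref{eq: odot} has ultrametric $d_x\vee d_y$ and barycenter
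$(\bar x,\bar y)$. In view of~\eqref{eq: mu}, this says that the square
commutes.
\end{proof}

\begin{example}
For $m=1$ the map $\delta_V$ is a homeomorphism $Z(V)\cong I/U(1)\times V$.
For $m=2$ it remembers the midpoint of $x_1,x_2$ and the length of
$x_1-x_2$, and forgets the direction. Its fibers are points and spheres in
$V$, and a sphere in $V$ can be contracted once $V$ is enlarged. The next
section contracts all fibers at once, for every $m$.
\end{example}

\section{Identification of the subquotients}\label{sec: main}

In this section we invert $\delta$ after $k^2$ suspensions. From now on $W$
is the space of Hermitian $k\times k$ matrices, with the operator norm. For
$\phi\in I$ and $d\in\Ult_m$ define $y(\phi,d)\in W^m$ by
\[
z_a=\sum_{c=1}^m d(a,c)\,\phi_c\phi_c^*,\qquad y_a(\phi,d)=z_a-\bar z .
\]
This is the Fr\'echet--Kuratowski embedding $a\mapsto d(a,-)$, translated to
have barycenter zero.

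\begin{lem}\label{lem: embedding}
We have $\|y_a-y_b\|=d(a,b)$. If $g$ matches $d$ with $d'$, then it matches
$y(\phi,d)$ with $y(\phi g,d')$.
\end{lem}

\begin{proof}
The $\phi_c\phi_c^*$ are non-zero, mutually orthogonal projections, so
\[
\|y_a-y_b\|=\max_c|d(a,c)-d(b,c)| .
\]
This is at most $d(a,b)$ by the triangle inequality, and $c=b$ gives
equality.

Write $z_a=\phi(\Delta_a\otimes1)\phi^*$, where $\Delta_a$ is the diagonal
matrix with entries $d(a,c)$, and use primes for the objects built from
$(\phi g,d')$. If $g_{aa'}\ne0$, the matching condition gives
$\Delta_ag=g\Delta'_{a'}$, and therefore $z_a=z'_{a'}$. So $g$ matches $z$
with $z'$. In particular their barycenters agree, and $g$ matches $y$ with
$y'$.
\end{proof}

\begin{prop}\label{prop: inverse}
For every $V$ there is a proper map
$\kappa\colon B\times V\times W\to Z(V\oplus W)$ such that
$\delta_{V\oplus W}\circ\kappa=\id$, and such that
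$\kappa\circ(\delta_V\times\id_W)$ is properly homotopic to the structure map
$\sigma\colon Z(V)\times W\to Z(V\oplus W)$.
\end{prop}

\begin{proof}
Define $\kappa$, and maps $H_{s,t}\colon Z(V)\times W\to Z(V\oplus W)$, by
\begin{align*}
\kappa(\langle\phi,d\rangle,v,w)
&=\bigl[\phi,\ \bigl(v,\ w+y_a(\phi,d)\bigr)_a\bigr],\\
H_{s,t}([\phi,x],w)
&=\bigl[\phi,\ \bigl(\bar x+s(x_a-\bar x),\ w+t\,y_a(\phi,d_x)\bigr)_a\bigr].
\end{align*}
Both formulas respect matching, by Lemma~\ref{lem: embedding} and the first
step in the proof of Proposition~\ref{prop: delta}. The configuration in the
first formula has barycenter $(v,w)$, and its distances are given by the
ultrametric $d$. By Lemma~\ref{lem: clustering}\eqref{largest} we get
$\delta_{V\oplus W}\circ\kappa=\id$. In particular $\kappa$ is proper.

Let $(s,t)$ run along the two segments from $(1,0)$ to $(1,1)$ to $(0,1)$.
This gives a homotopy from $H_{1,0}=\sigma$ to
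$H_{0,1}=\kappa\circ(\delta_V\times\id_W)$. At time $(s,t)$ the configuration
has barycenter $(\bar x,w)$. Since $\max(s,t)=1$, its distances satisfy
\[
d_x(a,b)\ \le\ \max\bigl(s\|x_a-x_b\|,\ t\,d_x(a,b)\bigr)\ \le\ \|x_a-x_b\| .
\]
By Lemma~\ref{lem: clustering}\eqref{largest}, the largest ultrametric below
these distances is $d_x$. Hence
$\delta_{V\oplus W}\circ H_{s,t}=\delta_V\times\id_W$ at all times. The right
hand side is proper, so the homotopy is proper.
\end{proof}

The main theorem now follows.

\begin{thm}\label{thm: main}
For all $k,l,m\ge1$ the clustering map
\[
\delta\colon\SSS^{k,l}_m\longrightarrow
\Sigma^\infty\bigl(\Inj(\CC^m\otimes\CC^l,\CC^k)_+\wedge_{U(m)}
\cL_m^\diamond\bigr)
\]
is a stable equivalence. It carries the composition pairing
$\SSS^{j,k}_n\wedge\SSS^{k,l}_m\to\SSS^{j,l}_{nm}$ strictly to the map given
by composition of embeddings and tensor product of decompositions.
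\end{thm}

\begin{proof}
The second assertion is the square~\eqref{eq: square}. For the first, we show
that $\delta$ is bijective on stable homotopy groups. Write
$Y_p=Z(\RR^p)^+$ and $\delta_p\colon Y_p\to L^{k,l}_m\wedge S^p$. Choose a
linear isomorphism $W\cong\RR^N$, where $N=k^2$. The space $Z(V)$ does not
depend on the norm, so $Z(\RR^p\oplus W)^+=Y_{p+N}$. We apply
Proposition~\ref{prop: inverse} with $V=\RR^p$.

A stable class in the kernel of $\delta$ is represented, for some $p$, by a
map $\alpha$ from a sphere to $Y_p$ such that $\delta_p\alpha$ is
null-homotopic. The structure map $Y_p\wedge S^N\to Y_{p+N}$ is homotopic to
$\kappa^+\circ(\delta_p\wedge S^N)$, so $\alpha$ becomes null-homotopic in
$Y_{p+N}$. This proves injectivity.

The maps $\delta_{\RR^{p+N}}$ and $\delta_{\RR^p\oplus W}$ differ only in the
norm used to define $d_x$. Linear interpolation between the two norms gives a
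homotopy between them. It is proper by
Lemma~\ref{lem: clustering}\eqref{bound}, because the interpolating norms are
uniformly equivalent. Hence $\delta_{p+N}\circ\kappa^+$ is homotopic to the
identity for every $p$. This proves surjectivity.
\end{proof}

\begin{rem}
The map $\delta$ also preserves units, since for $k=l$ and $m=1$ it sends
$[\id,v]$ to $(\langle\id,0\rangle,v)$. So the equivalences of
Theorem~\ref{thm: main} assemble to a strict functor of categories enriched
in symmetric spectra. Its source is the associated graded of $\cM$, and its
target has the mapping spectra $\Sigma^\infty\bigvee_m L^{k,l}_m$.
\end{rem}

\end{document}
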